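\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Sp{\mathbb S}

\begin{document}

\title{Knotted Minimal Products of Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 3$ we construct an open subset of $\Sp^{d+2}$ foliated by minimal submanifolds of codimension two. The closed leaves are dense and are obtained by spinning two round spheres along torus knots. They are embedded, their second fundamental forms are uniformly bounded, and their first eigenvalues can be arbitrarily small. Hence the extension of Yau's first eigenvalue conjecture asked for by Tang and Yan fails already in codimension two, in all these dimensions and even under a curvature bound. So does every estimate of Choi--Wang type. The key ingredient is a $1:1$ resonance of a pendulum in the hyperbolic plane, which allows the pendulum to circle around its rest point.
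\end{abstract}
\maketitle

\section{Introduction}\label{P}

Throughout, $\Sp^N$ is the unit sphere in $\R^{N+1}$, and $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ are the Laplace eigenvalues of a closed connected manifold. The coordinate functions of a minimal submanifold $M^d\subset\Sp^N$ are eigenfunctions with eigenvalue $d$ \cite{T}, so $\lambda_1(M)\leq d$. Yau \cite[Problem 100]{Y} conjectured equality for closed embedded minimal hypersurfaces. Choi and Wang \cite{CW} proved $\lambda_1\geq d/2$ for such hypersurfaces, and this estimate underlies the compactness theorem of Choi and Schoen \cite{CS}.

Tang and Yan \cite{TY} verified the conjecture for isoparametric hypersurfaces, and found the same equality for focal submanifolds of sufficiently large dimension (see also \cite{TXY}). They then asked the following, which we state for embedded submanifolds.

\medskip\noindent
{\bf Problem.} {\it Let $M^d$ be a closed embedded minimal submanifold of $\Sp^{n+1}$ with $d\geq\frac23n+1$. Is $\lambda_1(M)=d$?}
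\medskip

The substance of the problem is whether small codimension, together with embeddedness, controls $\lambda_1$. Let us first see how far known examples go. There are embedded minimal tori of arbitrarily large area in $\Sp^5$, for instance the special Legendrian ones in \cite{LZ2}, and their first eigenvalues tend to zero by \cite{YY}. Their minimal products with a round sphere give a negative answer in codimension four. When $d$ is odd, one can also use links of smooth complex hypersurfaces degenerating to a reducible one. These have codimension two, but their curvatures blow up. Neither observation covers even $d$ in codimension two, nor submanifolds of codimension two with bounded curvature. We know of no earlier result for these cases.

In this paper we settle both cases by one construction. Fix integers $j,k\geq1$ and set
\[
m=j+k,\qquad d=m+1,\qquad
Q=\big\{(z,r_1,r_2)\in\Sp^3\subset\C\oplus\R^2\ \big|\ r_1,r_2>0\big\}.
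\]

\begin{defn}
For an immersed curve $\gamma=(z,r_1,r_2)$ in $Q$, the product with profile $\gamma$ is the immersion
\begin{equation}\label{G}
G_\gamma:\R\times\Sp^j\times\Sp^k\longrightarrow\Sp^{d+2},\qquad
(t,x_1,x_2)\longmapsto\big(z(t),\,r_1(t)x_1,\,r_2(t)x_2\big).
\end{equation}
\end{defn}

The simplest minimal example is the Clifford product
\[
\mathcal C=S^1\big(\sqrt{1/d}\,\big)\times S^j\big(\sqrt{j/d}\,\big)\times S^k\big(\sqrt{k/d}\,\big)\subset\Sp^{d+2}.
\]
Our first result is that it lies at the core of a minimal foliation.

\begin{thm}\label{main1}
Some open neighborhood $\mathcal U$ of $\mathcal C$ in $\Sp^{d+2}$ carries a real analytic foliation of codimension two whose leaves are complete minimal submanifolds, one of them being $\mathcal C$. The closed leaves are dense in $\mathcal U$. More precisely, there is $\eta>0$ such that each pair of coprime positive integers $p,q$ with
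\begin{equation}\label{range}
\frac1{\sqrt2}-\eta<\frac pq<\frac1{\sqrt2}
\end{equation}
determines a closed leaf $M_{p,q}$, unique up to rotations of $\C$, and these are all the closed leaves other than $\mathcal C$. Each $M_{p,q}$ is embedded and diffeomorphic to $S^1\times S^j\times S^k$.
\end{thm}

The low spectrum of the closed leaves can be described rather precisely. Let $S$ denote the squared norm of the second fundamental form.

\begin{thm}\label{main2}
Given $\varepsilon>0$, the number $\eta$ can be chosen so that every $M_{p,q}$ satisfies
\[
|S-2d|<\varepsilon\ \text{ everywhere},\qquad
\left|\frac{\sqrt2\,\operatorname{Vol}(M_{p,q})}{q\,\operatorname{Vol}(\mathcal C)}-1\right|<\varepsilon,
\]
and, for all integers $1\leq l\leq q/\sqrt2$,
\begin{equation}\label{eig}
(1-\varepsilon)\frac{2d\,l^2}{q^2}\ \leq\ \lambda_{2l-1}(M_{p,q})\ \leq\ \lambda_{2l}(M_{p,q})\ \leq\ (1+\varepsilon)\frac{2d\,l^2}{q^2}.
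\end{equation}
\end{thm}

Letting $q\to\infty$, we obtain the answer to the Problem.

\begin{cor}\label{TYcor}
For every $d\geq3$ and $N\geq d+2$, there are closed embedded minimal submanifolds $M_i^d\subset\Sp^N$, all diffeomorphic and with uniformly bounded second fundamental forms, such that $\lambda_l(M_i)\to0$ for every $l$. In particular, the Problem has a negative answer for every admissible pair $(d,n)$ with $d<n$.
\end{cor}

By \cite{CW}, codimension two is optimal in Corollary \ref{TYcor}. The case $d=n$ of the Problem is Yau's conjecture itself, about which we prove nothing.

Lawson \cite{L} showed that embedded minimal surfaces in $\Sp^3$ are unknotted. In contrast, our leaves fall into infinitely many knot types.

\begin{thm}\label{main3}
We have $\pi_1\big(\Sp^{d+2}\setminus M_{p,q}\big)\cong\langle\,u,v\ |\ u^p=v^q\,\rangle$. Hence the submanifolds $M_{p,q}$ with $p,q\geq2$ are pairwise non-isotopic.
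\end{thm}

Here is a sketch of the construction. The argument of $z$ has a conserved momentum, and the magnitudes $(|z|,r_1,r_2)$ move like a pendulum with two degrees of freedom. A periodic motion gives a closed profile when $\arg z$ advances by a rational multiple of $2\pi$ in one period. If the pendulum swings back and forth along an arc, the profile lies on an annulus, and it must cross itself when it winds around the annulus more than once. We therefore look for motions that \emph{circle around} the rest point. The two linear frequencies turn out to be equal, so the linear motions are ellipses, and a quartic polynomial decides which ellipses survive. We show that this polynomial attains its minimum at a nondegenerate ellipse, for all $j$ and $k$.

The reduction to profile curves and the rational closing condition go back to Otsuki \cite{O} and Hsiang--Lawson \cite{HL}. They were developed for pairs of minimal factors by Li and Zhang \cite{LZ1,LZ2}, where the pendulum has one degree of freedom, and weighted profiles with several factors are treated in \cite{Z}. Finding periodic orbits near a resonant equilibrium as critical points of a reduced function is the method of Weinstein \cite{W} and Moser \cite{M}. Their general theorems do not exclude that all the orbits found are swings, so we carry out the reduction explicitly.

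The paper is organized as follows. In \S\ref{S2} we derive the pendulum. Its circling motions are constructed in \S\ref{S3}, and Theorem \ref{main1} is proved in \S\ref{S4}. Theorems \ref{main2} and \ref{main3} are proved in \S\ref{S5}. Some remarks are collected in \S\ref{S6}, and the quartic polynomial is computed in \S\ref{App}.

\section{Minimal Products and a Hyperbolic Pendulum}\label{S2}

\subsection{The profile equation}
Let $g$ be the round metric on $Q$ and $V=r_1^jr_2^k$. Recall that a curve is a geodesic of $V^2g$, up to parametrization, exactly when its curvature vector for $g$ is the normal part of $\nabla\log V$. The next lemma is standard (cf.\ \cite{HL,Z}).

\begin{lem}\label{geod}
$G_\gamma$ is minimal if and only if $\gamma$ is, up to parametrization, a geodesic of $V^2g$.
\end{lem}

\begin{proof}
With an arc parameter $u$ of $\gamma$, the induced metric is $du^2+r_1^2g_{\Sp^j}+r_2^2g_{\Sp^k}$. By \cite{T}, minimality is equivalent to $\Delta G_\gamma+d\,G_\gamma=0$, that is, to
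\[
\gamma''+(\log V)'\gamma'-\Big(0,\frac j{r_1},\frac k{r_2}\Big)+d\,\gamma=0 .
\]
The vector $(0,j/r_1,k/r_2)$ is the Euclidean gradient of $\log V$. Since $V$ is homogeneous of degree $m$, this vector equals $\nabla\log V+m\gamma$. So the equation reads $\gamma''+\gamma=\nabla\log V-(\log V)'\gamma'$, as required.
\end{proof}

On $Q\cap\{z\neq0\}$ we use the coordinates $R>0$, $\theta\in(0,\frac\pi2)$ and $\varphi\in\R/2\pi\Z$ given by
\begin{equation}\label{coord}
z=\frac{e^{i\varphi}}{\cosh R},\qquad r_1=\tanh R\,\cos\theta,\qquad r_2=\tanh R\,\sin\theta .
\end{equation}
Then
\begin{equation}\label{conf}
g=|z|^2\big(g_H+d\varphi^2\big),\qquad\text{where}\quad g_H=dR^2+\sinh^2R\,d\theta^2
\end{equation}
is the hyperbolic metric. The function $|z|V$ attains its maximum at the point $(R_0,\theta_0)$ with
\begin{equation}\label{rest}
\sinh^2R_0=m,\qquad\cosh^2R_0=d,\qquad\cos^2\theta_0=\frac jm,\qquad\sin^2\theta_0=\frac km ,
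\end{equation}
which corresponds to $\mathcal C$. Let $W$ be $|z|V$ divided by its maximum, so that
\[
W=\mathrm{const}\cdot\frac{\sinh^mR}{\cosh^dR}\,\cos^j\theta\,\sin^k\theta,\qquad W(R_0,\theta_0)=1 .
\]
By a \emph{motion of the pendulum} we mean a solution $w(t)=(R(t),\theta(t))$ of the Euler--Lagrange equations of
\begin{equation}\label{Lag}
\tfrac12|\dot w|_{g_H}^2+\tfrac12\big(W(w)^2-1\big).
\end{equation}
The quantity $W^2-|\dot w|^2_{g_H}$ is constant along every motion.

\begin{prop}\label{pend}
Let $w$ be a motion with $W^2-|\dot w|_{g_H}^2=J^2$, where $J>0$. Then the profile $\gamma(t)=(w(t),\,\varphi_0+Jt)$ gives a minimal product $G_\gamma$, and $|\dot\gamma|_g=|z|W$.
\end{prop}

\begin{proof}
For the metric $g_H+d\varphi^2$, the curve $\gamma$ has acceleration $W\nabla W$ and speed $W$. Its curvature vector is therefore the normal part of $\nabla\log W$. Hence $\gamma$ is, up to parametrization, a geodesic of $W^2(g_H+d\varphi^2)$. By \eqref{conf} this metric is a constant multiple of $V^2g$, and Lemma \ref{geod} applies. The formula for the speed also follows from \eqref{conf}.
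\end{proof}

\subsection{Expansion at the rest point}
From now on we write $w=(s,y)$, where
\[
s=R-R_0,\qquad y=\sqrt m\,(\theta-\theta_0),
\]
and we use the constants
\begin{equation}\label{const}
c=\sqrt{\frac dm},\qquad\sigma=c+\frac1c,\qquad\beta=\frac{j-k}{\sqrt{jkm}} .
\end{equation}
They satisfy $c^2=1+\frac1m$, $c\sigma=2+\frac1m$ and $\sigma^2=4+\frac1{md}$.

\begin{lem}\label{Taylor}
We have $g_H=ds^2+h(s)\,dy^2$ with $h=1+2cs+(1+c^2)s^2+O(s^3)$, and
\begin{align*}
\frac{W^2-1}2={}&-s^2-y^2+\frac\sigma3s^3+\frac\beta3y^3\\
&+\Big(\frac23-\frac1{4md}\Big)s^4+2s^2y^2+\Big(1-\frac2{3m}-\frac{\beta^2}4\Big)y^4+O(|w|^5).
\end{align*}
\end{lem}

\begin{proof}
The first statement follows from $h=\frac1m\sinh^2R=(\cosh s+c\sinh s)^2$.

Write $\log W=f_1(R)+f_2(\theta)$. Then
\[
f_1''=-\frac m{\sinh^2R}-\frac d{\cosh^2R},\qquad
f_2''=-\frac j{\cos^2\theta}-\frac k{\sin^2\theta}.
\]
At the point \eqref{rest} the first derivatives vanish, and
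\begin{align*}
f_1''&=-2,& f_1'''&=2\sigma,& f_1''''&=4-6\Big(\frac dm+\frac md\Big)=-8-\frac6{md},\\
f_2''&=-2m,& f_2'''&=2m^{3/2}\beta,& f_2''''&=-2m\Big(2+\frac{3k}j+\frac{3j}k\Big)=-16m-6m^2\beta^2 .
\end{align*}
Hence
\[
\log W=-s^2-y^2+\frac\sigma3s^3+\frac\beta3y^3-\Big(\frac13+\frac1{4md}\Big)s^4-\Big(\frac2{3m}+\frac{\beta^2}4\Big)y^4+O(|w|^5).
\]
Now use $\frac12(W^2-1)=\log W+(\log W)^2+O(|w|^6)$.
\end{proof}

\begin{rem}
The linearized equations are $\ddot s+2s=0$ and $\ddot y+2y=0$, whatever $j$ and $k$ are. This is the $1:1$ resonance.
\end{rem}

\section{Local Construction of Circling Motions}\label{S3}

The goal of this section is the following.

\begin{prop}\label{circ}
There are a constant $0<\nu<\frac{44}3$, a disk $D\subset\C$ centered at $0$, and a real analytic diffeomorphism $\Psi$ from $D$ onto a neighborhood of the rest point $\Psi(0)=0$, such that for every $\zeta\in D$
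\begin{equation}\label{motion}
t\longmapsto\Psi\big(\zeta e^{i\omega t}\big),\qquad\omega=\sqrt{2-\nu|\zeta|^2},
\end{equation}
is a motion of the pendulum.
\end{prop}

\subsection{Reduction to finite dimensions}
We seek motions $w(\omega t)$, where $w(\tau)$ is $2\pi$-periodic. Put $\Lambda=\omega^2$. A prime now means $\frac d{d\tau}$, and $\langle\,\cdot\,\rangle$ means the average over $\tau\in\R/2\pi\Z$. The desired $w$ are the critical points of
\begin{equation}\label{action}
\mathcal A(w,\Lambda)=\Big\langle\frac\Lambda2\big(s'^2+h(s)y'^2\big)+\frac{W^2-1}2\Big\rangle .
\end{equation}
Its $L^2$-gradient
\[
\Phi(w,\Lambda)=\Big(-\Lambda s''+\frac\Lambda2h_s\,y'^2+WW_s,\ \ -\Lambda(hy')'+WW_y\Big)
\]
is a real analytic map from a neighborhood of $(0,2)$ in $C^2(\R/2\pi\Z,\R^2)\times\R$ to $C^0(\R/2\pi\Z,\R^2)$. We have $\Phi(0,\Lambda)=0$, and the linearization there is $w\mapsto-\Lambda w''-2w$. At $\Lambda=2$ its kernel is
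\[
E=\big\{w_Z=Ze^{i\tau}+\overline Ze^{-i\tau}\ \big|\ Z=(A,B)\in\C^2\big\},
\]
and it maps $E^\perp\cap C^2$ isomorphically onto $E^\perp\cap C^0$.

By the analytic implicit function theorem, for $(Z,\Lambda)$ near $(0,2)$ there is a unique small $v(Z,\Lambda)\in E^\perp\cap C^2$, depending analytically on $(Z,\Lambda)$, with
\[
\Phi\big(w_Z+v(Z,\Lambda),\Lambda\big)\in E .
\]
The linearization preserves $E$ and $E^\perp$ for every $\Lambda$, so $v=O(|Z|^2)$. By uniqueness,
\begin{equation}\label{equiv}
v(e^{i\alpha}Z,\Lambda)(\tau)=v(Z,\Lambda)(\tau+\alpha).
\end{equation}
Define
\[
\mathcal F(Z,\Lambda)=\mathcal A\big(w_Z+v(Z,\Lambda),\Lambda\big).
\]
Since $\Phi\in E$ is orthogonal to all variations of $v$, a point $Z$ is critical for $\mathcal F(\cdot,\Lambda)$ if and only if $\Phi(w_Z+v,\Lambda)=0$. By \eqref{equiv}, $\mathcal F$ is invariant under $Z\mapsto e^{i\alpha}Z$. In particular, it is even in $Z$.

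We express $\mathcal F$ through the invariants
\[
a=|A|^2,\qquad b=|B|^2,\qquad X=\operatorname{Re}(A\overline B)
\]
and the constants
\begin{equation}\label{N}
N_1=2+\frac1d,\qquad N_2=5-\frac{2m\beta^2}{m-1},\qquad\kappa=\frac{mc\beta}{2(m-1)} .
\end{equation}
The following lemma is proved in \S\ref{App}.

\begin{lem}\label{quartic}
We have
\[
\mathcal F(Z,\Lambda)=(\Lambda-2)(a+b)+\tfrac23P+O\big(|\Lambda-2||Z|^4+|Z|^6\big),
\]
where
\begin{equation}\label{Pq}
P=\Big(9-\frac1m\Big)(a+b)^2+N_1a^2+N_2b^2+4\Big(1-\frac1m\Big)(X-\kappa b)^2 .
\end{equation}
\end{lem}

\begin{lem}\label{ineq}
For all $j,k\geq1$, we have $N_2>3>N_1$ and $\kappa^2<1$.
\end{lem}

\begin{proof}
Since $|j-k|\leq m-2$ and $jk\geq m-1$, we have $m\beta^2=\frac{(j-k)^2}{jk}<m-1$. So $N_2>3$, while $N_1<3$ is clear. Moreover, as $m\geq2$,
\[
\kappa^2=\frac{(m+1)\,m\beta^2}{4(m-1)^2}<\frac{m+1}{4(m-1)}\leq\frac34 .\qedhere
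\]
\end{proof}

\subsection{Proof of Proposition \ref{circ}}
Set
\[
a_*=\frac{N_2}{N_1+N_2},\qquad b_*=\frac{N_1}{N_1+N_2},\qquad X_*=\kappa b_*,\qquad
\nu=\frac43\Big(9-\frac1m+\frac{N_1N_2}{N_1+N_2}\Big).
\]
Because $\frac{N_1N_2}{N_1+N_2}<N_1<2+\frac1m$, we have $0<\nu<\frac{44}3$. By Lemma \ref{ineq},
\[
X_*^2<b_*^2<a_*b_* .
\]
Hence there is a vector $Z_*=(A_*,B_*)$ with invariants $(a_*,b_*,X_*)$ and with
\begin{equation}\label{ellipse}
|Z_*|=1,\qquad A_*>0,\qquad\operatorname{Im}B_*>0 .
\end{equation}

Since $\mathcal F$ is analytic and even in $Z$, Lemma \ref{quartic} shows that
\[
\mathcal G(Z,\delta)=\delta^{-2}\,\mathcal F\big(\sqrt\delta\,Z,\ 2-\nu\delta\big)
\]
extends analytically across $\delta=0$ for $|Z|<2$, with
\[
\mathcal G(Z,0)=-\nu(a+b)+\tfrac23P .
\]
The slice $\{A>0\}$ is transverse to the circle action. By \eqref{ellipse}, the functions $a,b,X$ are analytic coordinates on this slice near $Z_*$. In these coordinates $\mathcal G(\cdot,0)$ is a quadratic polynomial, and its Hessian is positive definite by \eqref{Pq} and Lemma \ref{ineq}. Its critical point equations are
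\[
X=\kappa b,\qquad
\Big(9-\frac1m\Big)(a+b)+N_1a=\frac{3\nu}4=\Big(9-\frac1m\Big)(a+b)+N_2b ,
\]
and they hold at $(a_*,b_*,X_*)$. So the implicit function theorem gives an analytic curve $Z(\delta)$, with $Z(0)=Z_*$, of critical points of $\mathcal G(\cdot,\delta)$ on the slice. By circle invariance, every $e^{i\alpha}Z(\delta)$ is a critical point of $\mathcal G(\cdot,\delta)$ in $\C^2$.

Consequently, for small $\zeta\in\C$, the point $Z_\zeta=\zeta\,Z(|\zeta|^2)$ is critical for $\mathcal F(\cdot,\,2-\nu|\zeta|^2)$. Thus
\[
w^\zeta=w_{Z_\zeta}+v\big(Z_\zeta,\,2-\nu|\zeta|^2\big)
\]
gives a motion $w^\zeta(\omega t)$ with $\omega^2=2-\nu|\zeta|^2$. Define $\Psi(\zeta)=w^\zeta(0)$. This map is real analytic, also at $\zeta=0$. By \eqref{equiv} we have $w^\zeta(\tau)=\Psi(\zeta e^{i\tau})$, which gives \eqref{motion}. Finally,
\begin{equation}\label{dPsi}
\Psi(\zeta)=2\big(\operatorname{Re}(\zeta A_*),\ \operatorname{Re}(\zeta B_*)\big)+O(|\zeta|^2).
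\end{equation}
The Jacobian of $\Psi$ at $0$ is therefore $-4A_*\operatorname{Im}B_*\neq0$, and $\Psi$ is a diffeomorphism on a small disk $D$.
\hfill$\square$

\section{Global Construction of the Leaves}\label{S4}

Shrink $D$ so that $W^2-|\dot w|^2_{g_H}$ is positive along all the motions \eqref{motion}, and let $J$ be its positive square root. Then $J$ is a rotation invariant analytic function of $\zeta$, hence an analytic function of $|\zeta|^2$. During one period of the pendulum, the angle $\varphi$ in Proposition \ref{pend} advances by $2\pi\varrho$, where $\varrho=J/\omega$.

\begin{lem}\label{twist}
After shrinking $D$, the number $\varrho$ is a strictly decreasing function of $|\zeta|$, with value $\frac1{\sqrt2}$ at $\zeta=0$.
\end{lem}

\begin{proof}
By \eqref{dPsi} and $|Z_*|=1$, the averages of $s^2+y^2$ and $\dot s^2+\dot y^2$ over one period are $2|\zeta|^2+O(|\zeta|^3)$ and $4|\zeta|^2+O(|\zeta|^3)$ respectively. Averaging the identity
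\[
J^2=1-2(s^2+y^2)-(\dot s^2+\dot y^2)+O(|\zeta|^3)
\]
gives $J^2=1-8|\zeta|^2+O(|\zeta|^3)$. As $J$ is analytic in $|\zeta|^2$, we obtain
\[
\varrho=\frac1{\sqrt2}\Big(1-\Big(4-\frac\nu4\Big)|\zeta|^2+O(|\zeta|^4)\Big).
\]
The lemma follows, since $4-\frac\nu4>\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Through \eqref{coord}, the map $(\zeta,\varphi)\mapsto(\Psi(\zeta),\varphi)$ identifies $D\times\R/2\pi\Z$ with an open solid torus $\mathcal T\subset Q$. On $\mathcal T$ consider the analytic vector field with flow
\begin{equation}\label{flow}
(\zeta,\varphi)\longmapsto\big(\zeta e^{i\omega t},\ \varphi+Jt\big).
\end{equation}
It has no zeros because $J>0$. By Propositions \ref{pend} and \ref{circ}, each of its orbits is the profile of a minimal product.

The map
\begin{equation}\label{prod}
\big((z,r_1,r_2),x_1,x_2\big)\longmapsto(z,r_1x_1,r_2x_2)
\end{equation}
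is an analytic diffeomorphism from $Q\times\Sp^j\times\Sp^k$ onto an open subset of $\Sp^{d+2}$. Let $\mathcal U$ be the image of $\mathcal T\times\Sp^j\times\Sp^k$. The products of the orbits of \eqref{flow} with $\Sp^j\times\Sp^k$ then foliate $\mathcal U$ by minimal submanifolds. Each orbit is defined for all time and stays in a compact subset of $\mathcal T$, so the leaves are complete. The orbit $\zeta=0$ gives $\mathcal C$.

On each torus $|\zeta|=\mathrm{const}>0$ the flow \eqref{flow} is linear. Its orbits differ by rotations in $\varphi$, and they are closed if and only if $\varrho$ is rational. If $\varrho=p/q$ in lowest terms, each orbit is a simple closed curve of period $2\pi q/\omega$, winding $p$ times in $\varphi$ and $q$ times in $\arg\zeta$. The corresponding leaf $M_{p,q}$ is an embedded copy of $S^1\times S^j\times S^k$.

By Lemma \ref{twist}, $\varrho$ maps the positive radii of $D$ homeomorphically onto an interval $(\frac1{\sqrt2}-\eta,\frac1{\sqrt2})$. This gives the remaining statements.
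\end{proof}

\section{Spectra and Knot Types of the Closed Leaves}\label{S5}

\subsection{Proof of Theorem \ref{main2}}
By Lemma \ref{twist}, decreasing $\eta$ confines all the leaves $M_{p,q}$ to an arbitrarily small neighborhood of $\mathcal C$.

Since the foliation is smooth, $S$ is a continuous function on $\mathcal U$. The scalar curvature of $\mathcal C$ is $d(j-1)+d(k-1)=d(d-3)$. So the Gauss equation gives $S=d(d-1)-d(d-3)=2d$ on $\mathcal C$, and the estimate for $S$ follows.

Parametrize the profile of $M_{p,q}$ by $\tau=\omega t\in\R/2\pi q\Z$. By Proposition \ref{pend}, the induced metric is
\[
\frac{|z|^2W^2}{\omega^2}\,d\tau^2+r_1^2\,g_{\Sp^j}+r_2^2\,g_{\Sp^k}.
\]
As $\eta\to0$, its three coefficients converge, uniformly in $\tau$, $p$ and $q$, to those of the product metric
\[
g_q=\frac1{2d}\,d\tau^2+\frac jd\,g_{\Sp^j}+\frac kd\,g_{\Sp^k}.
\]
The circle factor of $g_q$ has length $2\pi q/\sqrt{2d}$, while that of $\mathcal C$ has length $2\pi/\sqrt d$. This proves the volume estimate.

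The nonzero eigenvalues of the circle factor are $2d\,l^2/q^2$ for $l\geq1$, each with multiplicity two. Both sphere factors have first eigenvalue $d$. Hence
\[
\lambda_{2l-1}(g_q)=\lambda_{2l}(g_q)=\frac{2d\,l^2}{q^2}\qquad\text{for }1\leq l\leq \frac q{\sqrt2}.
\]
If a metric lies between $K^{-1}g_q$ and $Kg_q$, its Rayleigh quotients differ from those of $g_q$ by a factor of at most $K^{d+1}$. By the min-max principle, so do its eigenvalues. Taking $K$ close to $1$ gives \eqref{eig}.
\hfill$\square$

\medskip
The interval \eqref{range} contains reduced fractions with arbitrarily large denominators. So Corollary \ref{TYcor} follows by taking $j=1$, $k=d-2$ and a totally geodesic $\Sp^{d+2}\subset\Sp^N$. Note that $\frac23n+1\leq d<n$ forces $d\geq5$, so no admissible pair is left out.

\subsection{Proof of Theorem \ref{main3}}
The coordinates $(z,\theta)$ identify $Q$ with the open cylinder $\{|z|<1\}\times(0,\frac\pi2)\subset\R^3$, and $\varphi$ is the angle around its axis. Each torus $|\zeta|=\mathrm{const}$ is obtained by revolving a Jordan curve in an open half-plane about this axis. Hence the profile $\Gamma$ of $M_{p,q}$ is a $(p,q)$-torus knot, up to mirror image. By \cite[Chapter 3]{R},
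\[
\pi_1(Q\setminus\Gamma)\cong\langle\,u,v\ |\ u^p=v^q\,\rangle ,
\]
and for $p,q\geq2$ this group determines the set $\{p,q\}$.

Let $Y=\Sp^{d+2}\setminus M_{p,q}$. It contains the great spheres $\{r_1=0\}$ and $\{r_2=0\}$, which have codimensions $j+1$ and $k+1$ and meet in codimension at least four. By \eqref{prod}, their complement in $Y$ is
\[
Y_0\cong(Q\setminus\Gamma)\times\Sp^j\times\Sp^k .
\]
By transversality, $\pi_1(Y_0)\to\pi_1(Y)$ is onto, and its kernel is normally generated by the meridians of those great spheres that have codimension two. These meridians are exactly the factor $\Sp^j$ when $j=1$ and the factor $\Sp^k$ when $k=1$. Therefore $\pi_1(Y)\cong\pi_1(Q\setminus\Gamma)$.

Since $p<q$, different pairs $(p,q)$ with $p\geq2$ give non-homeomorphic complements.
\hfill$\square$

\section{More Comments and Remarks}\label{S6}

\subsection{Other factors}
The proof of Lemma \ref{geod} uses only that the inclusions of $\Sp^j$ and $\Sp^k$ are minimal immersions into unit spheres. So they may be replaced in \eqref{G} by closed connected embedded minimal submanifolds of dimensions $j,k$ and codimensions $c_1,c_2$. The same profiles then give closed embedded minimal submanifolds of codimension $c_1+c_2+2$. The upper bound in \eqref{eig} persists, since it only needs test functions of $\tau$.

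\subsection{Non-closed leaves}
When $\varrho$ is irrational, the leaf is a complete injectively immersed minimal $\R\times S^j\times S^k$ with bounded curvature. It is dense in the closed hypersurface $|\zeta|=\mathrm{const}$.

\subsection{Limits of the construction}
The foliation is constructed only near $\mathcal C$, and we give no estimate for $\eta$. The method needs $j,k\geq1$, so it does not treat surfaces in $\Sp^4$, which lie outside the range of the Problem.

\section{Appendix for the Quartic Term}\label{App}

\begin{proof}[Proof of Lemma \ref{quartic}]
Since $v=O(|Z|^2)$, the part of $\mathcal F$ that is quadratic in $Z$ equals
\[
\big\langle\tfrac\Lambda2|w_Z'|^2-|w_Z|^2\big\rangle=(\Lambda-2)(a+b).
\]
As $\mathcal F$ is analytic and even in $Z$, it remains to find its quartic part $\mathcal F_4$ at $\Lambda=2$. By Lemma \ref{Taylor}, the parts of $\mathcal A(\cdot,2)$ of degrees two, three and four are
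\begin{align*}
\mathcal A_2&=\big\langle|w'|^2-|w|^2\big\rangle,\qquad
\mathcal A_3=\Big\langle2c\,sy'^2+\frac\sigma3s^3+\frac\beta3y^3\Big\rangle,\\
\mathcal A_4&=\Big\langle(1+c^2)s^2y'^2+\Big(\frac23-\frac1{4md}\Big)s^4+2s^2y^2+\Big(1-\frac2{3m}-\frac{\beta^2}4\Big)y^4\Big\rangle .
\end{align*}

At $(s,y)=w_Z$, the gradient of $\mathcal A_3$ is
\[
F=\big(2c\,y'^2+\sigma s^2,\ -4c\,(sy')'+\beta y^2\big)=F_0+F_2e^{2i\tau}+\overline{F_2}e^{-2i\tau},
\]
where
\[
F_0=\big(2\sigma a+4cb,\ 2\beta b\big),\qquad
F_2=\big(\sigma A^2-2cB^2,\ 8cAB+\beta B^2\big).
\]
The quadratic part $v_2\in E^\perp$ of $v(Z,2)$ solves $-2v_2''-2v_2+F=0$. Hence
\[
v_2=\tfrac12F_0-\tfrac16\big(F_2e^{2i\tau}+\overline{F_2}e^{-2i\tau}\big).
\]
Since $w_Z$ lies in the null space of $\mathcal A_2$, we get
\begin{equation}\label{F4}
\mathcal F_4=\mathcal A_4(w_Z)+\langle F\cdot v_2\rangle+\mathcal A_2(v_2)
=\mathcal A_4(w_Z)+\tfrac14|F_0|^2-\tfrac16|F_2|^2 .
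\end{equation}

Using $\operatorname{Re}(A^2\overline B{}^2)=2X^2-ab$, we find for $(s,y)=w_Z$ that
\[
\langle s^4\rangle=6a^2,\quad\langle y^4\rangle=6b^2,\quad
\langle s^2y^2\rangle=2ab+4X^2,\quad\langle s^2y'^2\rangle=6ab-4X^2,
\]
and
\begin{align*}
\tfrac14|F_0|^2&=\sigma^2a^2+4c\sigma\,ab+(4c^2+\beta^2)b^2,\\
|F_2|^2&=\sigma^2a^2+(4c\sigma+64c^2)ab+(4c^2+\beta^2)b^2-8c\sigma X^2+16c\beta\,bX .
\end{align*}
By \eqref{F4} and the identities after \eqref{const}, the coefficients of $\mathcal F_4$ are as follows.
\begin{align*}
a^2&:& 4-\tfrac3{2md}+\tfrac56\sigma^2&=\tfrac23\big(11-\tfrac1{md}\big),\\
ab&:& 6(1+c^2)+4+\tfrac{10}3c\sigma-\tfrac{32}3c^2&=\tfrac23\big(18-\tfrac2m\big),\\
b^2&:& 6-\tfrac4m-\tfrac32\beta^2+\tfrac56(4c^2+\beta^2)&=\tfrac23\big(14-\tfrac1m-\beta^2\big),\\
X^2&:& -4(1+c^2)+8+\tfrac43c\sigma&=\tfrac23\cdot4\big(1-\tfrac1m\big),\\
bX&:& -\tfrac83c\beta&=\tfrac23\,(-4c\beta).
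\end{align*}
Since $\frac1m-\frac1{md}=\frac1d$, it follows that
\[
\tfrac32\mathcal F_4=\Big(9-\frac1m\Big)(a+b)^2+\Big(2+\frac1d\Big)a^2+(5-\beta^2)b^2+4\Big(1-\frac1m\Big)X^2-4c\beta\,bX .
\]
The last two terms equal $4(1-\frac1m)(X-\kappa b)^2-\frac{m+1}{m-1}\beta^2b^2$. Moreover $5-\beta^2-\frac{m+1}{m-1}\beta^2=N_2$. Therefore $\frac32\mathcal F_4=P$.
\end{proof}

\end{document}
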